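\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\hatz}{\widehat{0}}
\newcommand{\hato}{\widehat{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\title{The optimal base in the Duffus--Sands inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frankl's conjecture predicts that every nontrivial finite lattice has a join-irreducible element lying below at most half of the lattice. In 1999, Duffus and Sands proved an exponential inequality that strengthens this statement for distributive lattices. Their inequality has base $4$, and they showed that the best possible base is at least $1.6159$. We prove that the best base is the algebraic number $1.6159\ldots$ and find all cases of equality. We do this for all lower semimodular lattices, which gives a sharp quantitative form of Reinhold's theorem that these lattices satisfy Frankl's conjecture. We also show that for distributive lattices with $j$ join-irreducibles the best base is $1+(2+o(1))(\ln j)/j$. The proofs count the elements at which certain toggles get stuck.
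\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\dfn{Frankl's conjecture}, also called the union-closed sets conjecture, is one of the best-known open problems in extremal combinatorics; see~\cite{BS} for its history and~\cite{Gilmer} for the first constant-fraction bound. It has a natural formulation for lattices. Let $L$ be a finite lattice with at least two elements, let $J(L)$ be its set of join-irreducible elements, and put $j(L)\coloneqq \#J(L)$. For $a\in J(L)$, let $u(a)$ be the number of $x\in L$ with $x\geq a$. The conjecture says that $u(a)\leq \#L/2$ for some $a\in J(L)$. It is easy for distributive lattices. Abe and Nakano~\cite{AN} proved it for modular lattices, and Reinhold~\cite{Reinhold} for lower semimodular lattices.

Once we know that some $u(a)$ is at most $\#L/2$, we can ask whether the small values of $u(a)$ outweigh the large ones. Duffus and Sands~\cite{DS} gave a precise answer for distributive lattices, where the $u(a)$ are the sizes of the prime filters. They proved that every finite distributive lattice satisfies
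\begin{equation}\label{eqn:ds}
\sum_{a\in J(L)} b^{\,u(a)}\ \geq\ j(L)\, b^{\#L/2}
\end{equation}
with $b=4$. They expected that the base could be lowered, and showed that no base strictly between $1$ and $1.6159$ works. We know of no later improvement of either bound.

Inequality~\eqref{eqn:ds} fails for general lattices. Duffus and Sands also gave a reformulation that might hold for all finite lattices and would imply Frankl's conjecture. We work with the form obtained from~\eqref{eqn:ds} by order duality, namely
\begin{equation}\label{eqn:dual}
\sum_{a\in J(L)} b^{\,\#L/2-u(a)}\ \geq\ j(L).
\end{equation}
A given base works in~\eqref{eqn:ds} for all distributive lattices if and only if it works in~\eqref{eqn:dual} for all of them. Any lattice satisfying~\eqref{eqn:dual} for some $b>1$ satisfies Frankl's conjecture.

\begin{example}\label{ex:intro}
Write $B_m$ for the Boolean lattice of subsets of $[m]\coloneqq\{1,\ldots,m\}$. Let $K$ be the nine-element lattice obtained from $B_3$ by adjoining a new minimum $\hatz$. Its join-irreducibles are $\{1\},\{2\},\{3\}$, each with $u=4$, and $\varnothing$, with $u=8$. With $t=\sqrt b$, inequality~\eqref{eqn:dual} for $K$ reads
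\[3t+t^{-7}\geq 4.\]
The left side is strictly convex, and at $t=1$ it has value $4$ and negative derivative. So it takes the value $4$ at exactly one point $\eta>1$, and the inequality fails for $1<t<\eta$. We set
\[\beta\coloneqq\eta^2=1.6159\ldots\,.\]
This recovers the lower bound of~\cite{DS}.
\end{example}

Our main result is that no lower semimodular lattice is worse than $K$.

\begin{thm}\label{thm:main}
Let $L$ be a finite lower semimodular lattice with at least two elements. Then~\eqref{eqn:dual} holds for every $b\geq\beta$. Equality holds if and only if $L$ is Boolean, or $b=\beta$ and $L\simeq K$.
\end{thm}

In particular, $\beta$ is the optimal base in the original inequality~\eqref{eqn:ds}; see Corollary~\ref{cor:ds}. Beyond distributive lattices, Theorem~\ref{thm:main} covers all modular lattices and the lattices of closed sets of all convex geometries.

The proof starts from an observation about toggling. Suppose that a join-irreducible $a$ is not below a coatom $c$. Then $a$ can be toggled out of every element above it, and it can be toggled into exactly as many elements. Hence $\#L-2u(a)$ counts the remaining elements, at which the toggle is \emph{stuck}. The problem is to find enough stuck elements to pay for the join-irreducibles with $u(a)>\#L/2$.

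\begin{example}\label{ex:intro2}
In the lattice $K$, take $a=\{1\}$ and $c=\{2,3\}$. Table~\ref{tab:K} shows what the toggle does. It is stuck only at $\hatz$, in agreement with $\#K-2u(a)=1$.
\end{example}

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
x & \text{the toggle at }\{1\} & \text{number of such }x\\ \hline
\text{subsets containing }1 & \text{removes }1 & 4\\
\text{subsets not containing }1 & \text{adds }1 & 4\\
\hatz & \text{is stuck} & 1
\end{array}\]
\caption{Toggling in the lattice $K$ of Example~\ref{ex:intro2}.}\label{tab:K}
\end{table}

We find the stuck elements by using several toggles at once. Let $\Phi$ be the meet of all the coatoms, and let $m$ be the length of the interval $[\Phi,\hato]$. We choose $m$ toggles and show that each element strictly below $\Phi$ forces at least $m$ failures among them. This proves Theorem~\ref{thm:main} at once when $m\geq4$, and a few small cases remain. The same count has two further consequences for lower semimodular lattices.
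\begin{enumerate}
\item Some join-irreducible $a$ has
\[\#L-2u(a)\geq\max\bigl\{\#[\hatz,\Phi]-1,\ (j(L)-m)/3\bigr\}.\]
This is a stability version of Reinhold's theorem; see Theorem~\ref{thm:deficit}.
\item The base may be taken to be $1+O((\ln j)/j)$ when $j(L)=j$. For distributive lattices, the best base is $1+(2+o(1))(\ln j)/j$; see Theorem~\ref{thm:large}.
\end{enumerate}

In Section~\ref{sec:background} we fix notation and define the toggles. Section~\ref{sec:stuck} contains the counting of stuck elements. We prove Theorem~\ref{thm:main} in Section~\ref{sec:base} and treat lattices with many join-irreducibles in Section~\ref{sec:large}. Section~\ref{sec:final} lists some questions that remain open.

\section{Background}\label{sec:background}

\subsection{Lattices}
We follow the terminology of~\cite[Chapter 3]{EC1}. All lattices are finite and have at least two elements. We write $x\lessdot y$ when $y$ covers $x$. A \dfn{coatom} is an element covered by the maximum $\hato$. An element is \dfn{join-irreducible} if it covers exactly one element. Every element is the join of the join-irreducibles below it.

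A lattice is \dfn{lower semimodular} if $x\lessdot x\vee y$ implies $x\wedge y\lessdot y$. Intervals of such a lattice are again lower semimodular. Such a lattice is also graded (this is the dual of~\cite[Proposition~3.3.2]{EC1}), and we write $\rk$ for its rank function. We will repeatedly use the following special case of the definition:
\begin{equation}\label{eqn:ls}
\text{if $c$ is a coatom and $x\not\leq c$, then $x\wedge c\lessdot x$.}
\end{equation}

\subsection{The statistics of interest}
The \dfn{deficit} of $a\in J(L)$ is
\[\delta(a)\coloneqq \#L-2u(a)=\#\{x\colon x\not\geq a\}-\#\{x\colon x\geq a\}.\]
For $t\geq 1$ we set
\[S_L(t)\coloneqq\sum_{a\in J(L)}t^{\delta(a)}.\]
Thus~\eqref{eqn:dual} is the statement $S_L(\sqrt b)\geq j(L)$.

\begin{lemma}\label{lem:convex}
Suppose that $t_0>1$ and $S_L(t_0)\geq j(L)$. Then $S_L(t)\geq j(L)$ for all $t>t_0$, and the inequality is strict unless every deficit is zero.
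\end{lemma}

\begin{proof}
The function $s\mapsto S_L(\exp s)$ is convex and equals $j(L)$ at $s=0$. It is strictly convex if some deficit is nonzero.
\end{proof}

\subsection{Toggling}
Let $L$ be lower semimodular. A \dfn{toggle pair} $(a,c)$ consists of a join-irreducible $a$ and a coatom $c$ with $a\not\leq c$. With respect to a toggle pair, each $x\in L$ is of exactly one of four kinds:
\begin{itemize}
\item $x$ is \dfn{removable} if $x\geq a$;
\item $x$ is \dfn{addable} if $x\leq c$ and $(x\vee a)\wedge c=x$;
\item $x$ is \dfn{blocked} if $x\leq c$ and $(x\vee a)\wedge c\neq x$;
\item $x$ is \dfn{stray} if $x\not\leq c$ and $x\not\geq a$.
\end{itemize}
We call $x$ \dfn{stuck} if it is blocked or stray. The \dfn{signed toggleability statistic} $\T_{a,c}$ takes the value $1$ on addable elements, $-1$ on removable elements, and $0$ on stuck elements.

\begin{lemma}\label{lem:toggle}
The map $x\mapsto x\wedge c$ is a bijection from the removable elements to the addable elements, with inverse $y\mapsto y\vee a$. In particular, $\sum_{x\in L}\T_{a,c}(x)=0$.
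\end{lemma}

\begin{proof}
If $x\geq a$, then $x\not\leq c$, so $x\wedge c\lessdot x$ by~\eqref{eqn:ls}. Since $x\wedge c<(x\wedge c)\vee a\leq x$, we get $(x\wedge c)\vee a=x$. It follows that $x\wedge c$ is addable. Conversely, if $y$ is addable, then $y\vee a$ is removable and $(y\vee a)\wedge c=y$.
\end{proof}

\begin{prop}\label{prop:stuck}
For every toggle pair $(a,c)$, the deficit $\delta(a)$ equals the number of stuck elements. In particular, $\delta(a)\geq0$.
\end{prop}

\begin{proof}
Let $\one_a$ and $\D_{a,c}$ be the indicator functions of the removable and the stuck elements. Then
\[1-2\cdot\one_a=\T_{a,c}+\D_{a,c}.\]
Sum over $L$ and apply Lemma~\ref{lem:toggle}.
\end{proof}

The injection in Lemma~\ref{lem:toggle}, and hence the inequality $\delta(a)\geq 0$, is Reinhold's proof of Frankl's conjecture for lower semimodular lattices~\cite{Reinhold}. Knill~\cite{Knill} had earlier treated lattices with a lower semimodular coatom, and Abdollahi, Woodroofe, and Zaimi~\cite{AWZ} later extended the argument. When $L$ is the lattice of order ideals of a poset, toggle pairs correspond to maximal elements of the poset, and $\T_{a,c}$ is Striker's toggleability statistic~\cite{Striker}. Writing a statistic as a toggleability statistic plus a simpler remainder is a technique from~\cite{CHHM,DHPP}. In those papers the remainder is constant, while here it is only nonnegative.

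\section{Counting stuck elements}\label{sec:stuck}

Throughout this section, $L$ is lower semimodular.

\subsection{A cube of toggles}
The \dfn{Frattini element} $\Phi$ is the meet of all the coatoms. Fix coatoms $c_1,\ldots,c_m$ whose meet is $\Phi$, with $m\geq1$ as small as possible. By minimality, $\bigwedge_{\ell\neq i}c_\ell\not\leq c_i$ for each $i$. So we can choose join-irreducibles $a_1,\ldots,a_m$ with
\begin{equation}\label{eqn:basis}
a_i\leq c_\ell\quad\Longleftrightarrow\quad i\neq \ell.
\end{equation}
Each $(a_i,c_i)$ is a toggle pair. For $z\leq\Phi$ and $I\subseteq[m]$, put
\[z_I\coloneqq z\vee\bigvee_{i\in I}a_i.\]
By~\eqref{eqn:basis}, we can recover $I$ from $z_I$ as $\{i\colon z_I\not\leq c_i\}$. Hence $I\mapsto z_I$ is an order embedding of $B_m$ in $L$.

\begin{lemma}\label{lem:top}
We have $\rk(\hato)=\rk(\Phi)+m$ and $a_1\vee\cdots\vee a_m=\hato$.
\end{lemma}

\begin{proof}
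Let $y\coloneqq a_1\vee\cdots\vee a_m$, and let $w$ be any element with $w\geq\Phi\vee y$. Put $w_i\coloneqq w\wedge c_1\wedge\cdots\wedge c_i$, so that $w_0=w$ and $w_m=\Phi$. By~\eqref{eqn:basis}, $a_i\leq w_{i-1}$, so $w_{i-1}\not\leq c_i$. Then $w_i\lessdot w_{i-1}$ by~\eqref{eqn:ls}, and thus $\rk(w)=\rk(\Phi)+m$.

This applies both to $w=\hato$ and to $w=\Phi\vee y$, so $\Phi\vee y=\hato$. A coatom above $y$ would lie above $\Phi\vee y$. Therefore $y=\hato$.
\end{proof}

We split $J(L)$ into three parts:
\[\{a_1,\ldots,a_m\},\qquad F\coloneqq\{p\in J(L)\colon p\leq\Phi\},\qquad X\coloneqq J(L)\setminus(F\cup\{a_1,\ldots,a_m\}).\]
Every join-irreducible outside $F$ belongs to a toggle pair. So by Proposition~\ref{prop:stuck}, only the elements of $F$ can have negative deficit. We also set
\begin{gather*}
k\coloneqq\#F,\qquad n\coloneqq\#\{z\in L\colon z<\Phi\},\\
r\coloneqq\#\{x\in L\colon x\text{ is stray for some }(a_i,c_i)\}.
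\end{gather*}
Note that $k\leq n$. If $k=n$, then $[\hatz,\Phi]$ is a chain, since the join of two incomparable elements is not join-irreducible.

\subsection{Blocked elements}
The next theorem is the main step of the paper.

\begin{thm}\label{thm:cube}
We have $\delta(a_1)+\cdots+\delta(a_m)\geq mn+r$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:stuck}, the left side counts the pairs $(i,x)$ such that $x$ is stuck for $(a_i,c_i)$. In at least $r$ of these pairs, $x$ is stray. So it suffices to find, for each $z<\Phi$, at least $m$ pairs $(i,x)$ such that $x$ is blocked for $(a_i,c_i)$ and $x\wedge\Phi=z$.

Fix $z<\Phi$, and call $I\subseteq[m]$ \emph{tight} if $z_I\wedge\Phi=z$. The empty set is tight. The set $[m]$ is not tight, because $z_{[m]}=\hato$ by Lemma~\ref{lem:top}.

Suppose that $I$ is tight and $I\cup\{i\}$ is not. We claim that $z_I$ is blocked for $(a_i,c_i)$. Indeed, $i\notin I$, so $z_I\leq c_i$. If $z_I$ were addable, we would have
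\[z_{I\cup\{i\}}\wedge\Phi=(z_I\vee a_i)\wedge c_i\wedge\Phi=z_I\wedge\Phi=z,\]
and $I\cup\{i\}$ would be tight. This proves the claim.

Now consider the $m$ maximal chains of $B_m$ that add the elements of $[m]$ in the $m$ cyclic shifts of the order $1,2,\ldots,m$. A nonempty proper cyclic interval determines its starting point, so no two of these chains share an edge. Each chain contains an edge from a tight set $I$ to a set $I\cup\{i\}$ that is not tight. Since $z_I$ determines $I$, these $m$ edges give $m$ distinct pairs $(i,z_I)$.
\end{proof}

\subsection{Stray elements}
Our first lemma says that, apart from the stray elements, $L$ is covered by the cubes $\{z_I\colon I\subseteq[m]\}$.

\begin{lemma}\label{lem:fiber}
Suppose that $x$ is not stray for any $(a_i,c_i)$. Then $x=z_I$, where $z=x\wedge\Phi$ and $I=\{i\colon x\not\leq c_i\}$. Consequently, for a fixed $z\leq\Phi$, the number of such $x$ with $x\wedge\Phi=z$ is at most $2^m$, and it is at most $2^m-1$ if $z<\Phi$.
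\end{lemma}

\begin{proof}
By hypothesis, $x\geq a_i$ for all $i\in I$. We use induction on $\#I$. If $I=\varnothing$, then $x\leq\Phi$ and $x=z$. Otherwise pick $i\in I$ and put $x'\coloneqq x\wedge c_i$. By~\eqref{eqn:basis}, $x'\geq a_\ell$ for all $\ell\in I\setminus\{i\}$, and $x'\leq c_\ell$ for all other $\ell$. Also $x'\wedge\Phi=z$. So $x'=z_{I\setminus\{i\}}$ by induction, and $x=x'\vee a_i=z_I$ by Lemma~\ref{lem:toggle}.

For the last assertion, $I=[m]$ gives $x=\hato$ and hence $z=\Phi$.
\end{proof}

The second lemma shows that the elements of $X$ also force large deficits. It is not needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:twins}
If $X\neq\varnothing$, then $\delta(a)+\delta(a')\geq\#X$ for some $a,a'\in J(L)$.
\end{lemma}

\begin{proof}
We first note that $J(L)\setminus F$ is an antichain. Suppose that $p<p'$ are join-irreducible and that $p\not\leq c$ for a coatom $c$. Then $p'\not\leq c$, so $p'\wedge c$ is the unique element covered by $p'$. Hence $p\leq p'\wedge c\leq c$, a contradiction.

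Choose $a\in X$ of maximum rank, and choose $i$ with $a\not\leq c_i$. Put $c\coloneqq c_i$ and $a'\coloneqq a_i$. Since $a$ and $a'$ are incomparable, $a'$ is stray for $(a,c)$ and $a$ is stray for $(a',c)$.

No element of $X\setminus\{a\}$ is removable for $(a,c)$. Let $Y$ be the set of those that are addable. The others are stuck, as is $a'$, so
\[\delta(a)\geq\#X-\#Y.\]

The elements $a\vee p$ for $p\in Y$ are distinct by Lemma~\ref{lem:toggle}. None of them equals $a$, and none lies below $c$. Suppose that $a\vee p\geq a'$, and put $w\coloneqq(a\vee a')\wedge c$. Then $w\leq(a\vee p)\wedge c=p$. Also $w\lessdot a\vee a'$ and $a<a\vee a'$, so $\rk(w)\geq\rk(a)\geq\rk(p)$. Hence $p=w$. Thus all but at most one of the elements $a\vee p$ are stray for $(a',c)$. Counting $a$ as well, we get $\delta(a')\geq\#Y$.
\end{proof}

\subsection{Large deficits}
We can now make Reinhold's theorem quantitative.

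\begin{thm}\label{thm:deficit}
Let $M\coloneqq\max_{a\in J(L)}\delta(a)$. Then
\[M\geq\#[\hatz,\Phi]-1\qquad\text{and}\qquad M\geq\frac{j(L)-m}{3}.\]
If $L$ is distributive, then $M\geq j(L)-m$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:cube} gives $M\geq n\geq k$, and Lemma~\ref{lem:twins} gives $2M\geq\#X$. So
\[j(L)=m+k+\#X\leq m+3M.\]
In a distributive lattice, a join-irreducible lying below $x\vee y$ lies below $x$ or below $y$. If $a\in J(L)$ and $a\not\leq c_i$, then $a\leq c_i\vee a_i=\hato$ gives $a\leq a_i$. Symmetrically $a_i\leq a$. Hence $X=\varnothing$ and $j(L)\leq m+M$.
\end{proof}

\begin{example}\label{ex:tail}
Let $L_{k,m}$ be the distributive lattice obtained by placing a $k$-element chain below $B_m$, so that $K=L_{1,3}$. Here $\Phi$ is the minimum of $B_m$, and $n=k$ and $j(L_{k,m})=k+m$. The $m$ atoms of $B_m$ have deficit $k$. The other $k$ join-irreducibles have deficit at most $k-2^m$. So equality holds in Theorem~\ref{thm:cube}, and in the first and last inequalities of Theorem~\ref{thm:deficit}.
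\end{example}

\subsection{A non-example}
Lower semimodularity is needed already in Proposition~\ref{prop:stuck}. Take the pentagon lattice, with maximal chains $\hatz<a<a'<\hato$ and $\hatz<c<\hato$. Here $a\not\leq c$, but $a\wedge c=a'\wedge c$ and $\delta(a)=-1$. The pentagon does satisfy~\eqref{eqn:dual}, since $2t+t^{-1}\geq3$ for $t\geq1$.

\section{The optimal base}\label{sec:base}

We keep the notation of Section~\ref{sec:stuck}.

\subsection{Two preliminary estimates}
The elements of $X$ have nonnegative deficit. So Theorem~\ref{thm:cube} and the inequality of arithmetic and geometric means give, for every $t\geq1$,
\begin{equation}\label{eqn:master}
S_L(t)-j(L)\ \geq\ m\bigl(t^{\,n+r/m}-1\bigr)-k+\sum_{p\in F}t^{\delta(p)}.
\end{equation}
In most cases we will discard the last sum.

When $[\hatz,\Phi]$ is a chain and $n\geq1$, the element $\Phi$ belongs to $F$. Lemma~\ref{lem:fiber} gives $u(\Phi)\leq2^m+r$, and at least $n$ elements are not above $\Phi$. So in this situation
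\begin{equation}\label{eqn:phi}
\delta(\Phi)\geq n-2^m-r.
\end{equation}

We also need some numerical values. Evaluating $3t+t^{-7}$ at two points shows that $1.271<\eta<1.272$. It follows that
\begin{gather*}
\eta^{1/3}>1.083,\qquad \eta^{1/2}>1.127,\qquad \eta^2>1.615,\qquad \eta^3>2.053,\qquad \eta^4>2.609,\\
\eta^{-4}>0.381,\qquad \eta^{-7}=4-3\eta>0.184.
\end{gather*}

\subsection{Lower semimodular lattices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta\coloneqq S_L(\eta)-j(L)$. We will show that $\Delta\geq0$, and that $\Delta=0$ forces $L$ to be Boolean or isomorphic to $K$. This suffices by Lemma~\ref{lem:convex}, because Boolean lattices have all deficits zero, while $K$ has $\Delta=0$ and nonzero deficits. We use induction on $\#L$.

First suppose that $n=0$. Then $k=0$, and~\eqref{eqn:master} gives $\Delta\geq0$. If $\Delta=0$, then $r=0$. In that case Lemma~\ref{lem:fiber} shows that $L=\{\hatz_I\colon I\subseteq[m]\}\simeq B_m$. From now on we assume $n\geq1$, and we split according to the value of $m$.

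\medskip
\noindent\textbf{Case $m\geq4$.} By~\eqref{eqn:master},
\[\Delta\geq4(\eta-1)n-k>n-k\geq0.\]

\medskip
\noindent\textbf{Case $m=1$.} Here $\Phi$ is the only coatom. So $L$ is obtained from the lower semimodular lattice $L'\coloneqq[\hatz,\Phi]$ by adjoining a new maximum. This maximum is join-irreducible and has deficit $n$. The lattice $L'$ has $k$ join-irreducibles, and the deficit of each is one less in $L$ than in $L'$. By induction,
\[S_L(\eta)=\eta^n+\eta^{-1}S_{L'}(\eta)\geq\eta^n+k/\eta.\]
Hence $\Delta\geq(\eta-1)n-(\eta-1)k/\eta>0$.

\medskip
\noindent\textbf{Case $m=3$.} If $n\geq3$, then convexity gives $3(\eta^n-1)\geq n(\eta^3-1)>n\geq k$, so $\Delta>0$.

Now let $n\in\{1,2\}$. Then $[\hatz,\Phi]$ has at most three elements, so it is a chain and $k=n$. If $r\geq1$, then $\Delta>0$ by~\eqref{eqn:master}, because
\[3(\eta^{4/3}-1)>1.12\qquad\text{and}\qquad3(\eta^{7/3}-1)>2.24.\]
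If $r=0$, then~\eqref{eqn:master} and~\eqref{eqn:phi} give
\[\Delta\geq3(\eta^n-1)-n+\eta^{\,n-8}.\]
For $n=2$, the right side exceeds $1.845-2+0.184>0$. For $n=1$, it is $3\eta+\eta^{-7}-4=0$.

Suppose that $\Delta=0$ in this last case. Then $\delta(\Phi)=-7$. Since $u(\Phi)\leq8$ and $\hatz\not\geq\Phi$, we must have $u(\Phi)=8$ and $\#L=9$. So $L$ consists of $\hatz$ and the eight elements $\Phi_I$, that is, $L\simeq K$.

\medskip
\noindent\textbf{Case $m=2$.} We have
\begin{equation}\label{eqn:two}
2(\eta^{\ell+1}-1)>\ell\qquad\text{for all integers }\ell\geq0.
\end{equation}
This is immediate for $\ell\leq2$. For $\ell\geq2$, replacing $\ell$ by $\ell+1$ increases the left side by at least $2\eta^3(\eta-1)>1$.

If $k\leq n-1$, then~\eqref{eqn:master} and~\eqref{eqn:two} with $\ell=n-1$ give $\Delta>0$. If $r\geq2$, the same follows with $\ell=n$. So we may assume that $k=n$ and $r\leq1$. Then $[\hatz,\Phi]$ is a chain, and~\eqref{eqn:master} and~\eqref{eqn:phi} give
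\[\Delta\geq\eta^n\bigl(2\eta^{r/2}+\eta^{-4-r}\bigr)-(n+2)+\sum_{p\in F\setminus\{\Phi\}}\eta^{\delta(p)}.\]
For both $r=0$ and $r=1$, the factor multiplying $\eta^n$ exceeds $2.381$. We have the following lower bounds:
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
n & 1 & 2 & 3 & 4\\ \hline
2.381\,\eta^n & 3.02 & 3.84 & 4.88 & 6.21
\end{array}\]
From $n=4$ on, each step increases $2.381\,\eta^n$ by more than $1$. So $\Delta>0$ unless $n\in\{2,3\}$, and in those two cases it is enough to show that the sum over $F\setminus\{\Phi\}$ exceeds $0.16$.

Let $n\in\{2,3\}$, and let $p$ be the element covered by $\Phi$. Then $p\in F$. Every $x\geq p$ has $x\wedge\Phi\in\{p,\Phi\}$, so Lemma~\ref{lem:fiber} gives $u(p)\leq3+4+r\leq8$. As $\hatz\not\geq p$, we get $\delta(p)\geq-7$. Thus $\eta^{\delta(p)}>0.184$, and $\Delta>0$.
\end{proof}

\subsection{Distributive lattices}
We now return to the question of Duffus and Sands.

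\begin{cor}\label{cor:ds}
Let $b>1$. Inequality~\eqref{eqn:ds} holds for all finite distributive lattices if and only if $b\geq\beta$. For $b\geq\beta$, equality holds exactly when $L$ is Boolean, or when $b=\beta$ and $L$ is $B_3$ with a new maximum adjoined.
\end{cor}

\begin{proof}
Write $L$ as the lattice of order ideals of a poset $P$. Its join-irreducibles correspond to the elements $p\in P$, and the value of $u$ at $p$ is the number of order ideals containing $p$. The dual lattice $L^*$ is isomorphic to the lattice of order filters of $P$. In $L^*$, the value of $u$ at $p$ is the number of order filters containing $p$, which is $\#L-u(p)$. So~\eqref{eqn:ds} for $L$ is the same as~\eqref{eqn:dual} for $L^*$. Now apply Theorem~\ref{thm:main} and Example~\ref{ex:intro}.
\end{proof}

The case $b\geq4$ of the inequality, and its failure for $1<b<1.6159$, are due to Duffus and Sands~\cite{DS}. To our knowledge, the range $\beta\leq b<4$ and the extension to lower semimodular lattices are new.

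\section{Lattices with many join-irreducibles}\label{sec:large}

The extremal lattice $K$ has only four join-irreducibles. When there are many, a much smaller base works.

\begin{thm}\label{thm:large}
Let $L$ be lower semimodular with $j(L)=j$. Put $\kappa=1$ if $L$ is distributive, and $\kappa=3$ otherwise. Then~\eqref{eqn:dual} holds whenever
\[b\geq\exp\left(\frac{2\kappa\ln j+2}{j}\right).\]
Conversely, fix $0<\varepsilon<1$. For all sufficiently large $j$, some distributive lattice with $j$ join-irreducibles violates~\eqref{eqn:dual} at $b=\exp\bigl(2(1-\varepsilon)(\ln j)/j\bigr)$.
\end{thm}

\begin{proof}
Put $t\coloneqq\sqrt b$ and $\tau\coloneqq\ln t$, so that $j\tau\geq\kappa\ln j+1$. If $m\tau\geq1$, then
\[m(t^n-1)\geq m\tau n\geq n\geq k,\]
and~\eqref{eqn:master} gives $S_L(t)\geq j$. If $m\tau<1$, then Theorem~\ref{thm:deficit} provides $a\in J(L)$ with $\delta(a)\geq(j-m)/\kappa$. In this case
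\[S_L(t)\geq t^{\delta(a)}\geq\exp\left(\frac{j\tau-1}{\kappa}\right)\geq j.\]

For the converse, take the lattice $L_{k,m}$ of Example~\ref{ex:tail} with $m=\lceil\log_2(2j)\rceil$ and $k=j-m$. It has $m$ join-irreducibles of deficit $k\leq j$, and $k$ join-irreducibles of deficit at most $k-2^m\leq-j$. At $t=j^{(1-\varepsilon)/j}$ we therefore have
\[S_{L_{k,m}}(t)\leq m\,j^{1-\varepsilon}+k\,j^{-(1-\varepsilon)}\leq m\,j^{1-\varepsilon}+j^{\varepsilon}.\]
This is less than $j$ when $j$ is large.
\end{proof}

Together with Lemma~\ref{lem:convex} and the duality in the proof of Corollary~\ref{cor:ds}, this gives the following.

\begin{cor}
As $j\to\infty$, the least base $b>1$ for which~\eqref{eqn:ds} holds for all distributive lattices with $j$ join-irreducibles is $1+(2+o(1))(\ln j)/j$.
\end{cor}

\section{Final remarks and future directions}\label{sec:final}

\subsection{Other lattices}
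Our results strengthen Frankl's conjecture where it was already known, and they do not prove it for any new lattice. Does~\eqref{eqn:dual} hold with $b=\beta$ for every finite lattice? A proof that used only one coatom satisfying~\eqref{eqn:ls} would already settle Frankl's conjecture. Indeed, for any lattice $L$, the product $L\times B_1$ has such a coatom, and $S_{L\times B_1}(t)=1+S_L(t^2)$.

More approachable cases may be supersolvable lattices and subgroup lattices, for which Frankl's conjecture is proved in~\cite{AWZ}. These lattices need not be lower semimodular, so a substitute for Theorem~\ref{thm:cube} would be required.

\subsection{The best base for a given number of join-irreducibles}
For lower semimodular lattices with $j$ join-irreducibles, Theorem~\ref{thm:large} places the best base between $1+(2+o(1))(\ln j)/j$ and $1+(6+o(1))(\ln j)/j$. The gap comes from the factor $3$ in Theorem~\ref{thm:deficit}, and we do not know whether that factor is needed. It would also be interesting to know whether, for each $j\geq3$, the worst lattice is one of the lattices $L_{k,m}$ with $k+m=j$.

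\begin{thebibliography}{99}

\bibitem{AWZ}
A.~Abdollahi, R.~Woodroofe, and G.~Zaimi,
\emph{Frankl's conjecture for subgroup lattices},
Electron. J. Combin. \textbf{24} (2017); arXiv:1606.00011.

\bibitem{AN}
T.~Abe and B.~Nakano,
\emph{Frankl's conjecture is true for modular lattices},
Graphs Combin. \textbf{14} (1998), 305--311.

\bibitem{BS}
H.~Bruhn and O.~Schaudt,
\emph{The journey of the union-closed sets conjecture},
Graphs Combin. \textbf{31} (2015), 2043--2074.

\bibitem{CHHM}
M.~Chan, S.~Haddadan, S.~Hopkins, and L.~Moci,
\emph{The expected jaggedness of order ideals},
Forum Math. Sigma \textbf{5} (2017), e9.

\bibitem{DHPP}
C.~Defant, S.~Hopkins, S.~Poznanovi\'c, and J.~Propp,
\emph{Homomesy via toggleability statistics},
Comb. Theory \textbf{3} (2023), no.~2, Paper No.~14.

\bibitem{DS}
D.~Duffus and B.~Sands,
\emph{An inequality for the sizes of prime filters of finite distributive lattices},
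Discrete Math. \textbf{201} (1999), 89--99.

\bibitem{Gilmer}
J.~Gilmer,
\emph{A constant lower bound for the union-closed sets conjecture},
arXiv:2211.09055 (2022).

\bibitem{Knill}
E.~Knill,
\emph{Graph generated union-closed families of sets},
arXiv:math/9409215 (1994).

\bibitem{Reinhold}
J.~Reinhold,
\emph{Frankl's conjecture is true for lower semimodular lattices},
Graphs Combin. \textbf{16} (2000), 115--116.

\bibitem{EC1}
R.~P.~Stanley,
\emph{Enumerative Combinatorics, Volume 1}, second edition,
Cambridge University Press, 2012.

\bibitem{Striker}
J.~Striker,
\emph{The toggle group, homomesy, and the Razumov--Stroganov correspondence},
Electron. J. Combin. \textbf{22} (2015), no.~2, Paper 2.57.

\end{thebibliography}

\end{document}
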